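\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\newtheorem*{IntroCorollary}{Corollary}
\swapnumbers
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
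\newcommand{\fp}{\mathfrak{p}}
\newcommand{\catO}{\mathsf{O}^{\mathfrak{p}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}

\title{Finite Frobenius representation type for Severi and Mukai varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that, in all sufficiently large characteristics, the homogeneous
coordinate rings of the Cayley plane, the spinor tenfold, the Lagrangian
Grassmannian of dimension \(6\), and the \(\mathrm{G}_2\)-Grassmannian have
finite Frobenius representation type. Together with known cases, this gives the
property in large characteristic for all Severi varieties, the Mukai varieties of
genus \(7\) to \(10\), and all Hermitian symmetric spaces of rank two. The proof
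confines the weights of Frobenius summands to a polytope, and then reduces
finiteness to a condition on the composition factors of finitely many complex
generalized Verma modules at a time.
\end{abstract}
\maketitle

\section*{Introduction}

The singularities of a ring \(R\) of characteristic \(p\) are reflected in the
way its Frobenius pushforwards \(F^e_*R\) decompose. Following Smith and Van den
Bergh \cite{SVdB}, a graded ring has \emph{finite Frobenius representation type},
or \emph{FFRT}, if only finitely many indecomposable modules, up to degree shift,
occur as summands of the \(F^e_*R\) for \(e \geq 1\). They proved this for the
invariants of a linearly reductive group acting on a polynomial ring, and used it
to show that the differential operators on such a ring form a simple ring. Other
examples are scarce. The property can fail for strongly \(F\)-regular
hypersurfaces, see \cite[Remark 3.4]{TT}, and Mallory showed in \cite{Mallory}
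that it fails for the cones over many varieties that are not Fano.

Let \(X = \bG/\bP\) be a \emph{generalized Grassmannian}, the quotient of a simple
algebraic group by a reduced maximal parabolic subgroup, and let \(\sO_X(1)\) be
the ample generator of its Picard group. Say that \(X\) has FFRT if the ring
\(R_X = \bigoplus_{m \geq 0} \mathrm{H}^0(X,\sO_X(m))\) does. Equivalently, the
vector bundles \(F^e_*\sO_X(j)\) with \(e \geq 1\) and \(j \in \ZZ\) have, up to
twist, finitely many indecomposable summands in total. Which generalized
Grassmannians have FFRT? Projective spaces do, and so do quadrics, whose cones
carry only finitely many indecomposable graded maximal Cohen--Macaulay modules up
to shift; the summands were determined by Langer and Achinger in
\cite{Langer,Achinger}. Raedschelders, \v{S}penko, and Van den Bergh proved in
\cite{RSVdB1,RSVdB2} that \(\Gr(2,n)\) has FFRT for \(p \geq \max\{n-2,3\}\), and
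Lyle recently computed the multiplicities in \cite{Lyle}. To our knowledge, no
further case has been decided. The available results on other homogeneous spaces
concern the first pushforward, as in \cite{BMR,Kaneda}, or the summands of rank
one, as in \cite{Raczka}.

We answer the question in large characteristic for four more varieties, two of them
for exceptional groups. Simple roots are numbered as in Bourbaki.

\begin{IntroTheorem}\label{intro-main}
In all sufficiently large characteristics, the following varieties have FFRT:
\begin{enumerate}
\item the Cayley plane \(\mathrm{E}_6/\bP_1\), of dimension \(16\);
\item the spinor variety \(\mathrm{D}_5/\bP_5\), of dimension \(10\);
\item the Lagrangian Grassmannian \(\mathrm{C}_3/\bP_3\), of dimension \(6\); and
\item the \(\mathrm{G}_2\)-Grassmannian \(\mathrm{G}_2/\bP_2\), of dimension \(5\).
\end{enumerate}
\end{IntroTheorem}

This is proved in \S\ref{section-examples}, and it completes several classical
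lists. In large characteristic, FFRT now holds for every irreducible Hermitian
symmetric space of rank at most two, for the four Severi varieties, for the
homogeneous Mukai varieties of genus \(7\), \(8\), \(9\), and \(10\) and maximal
dimension, and for every generalized Grassmannian of dimension at most \(6\).

The rings \(R_X\) are strongly \(F\)-regular by \cite{LRT}. For a strongly
\(F\)-regular graded ring with FFRT, the ring of differential operators is simple
by \cite[Theorem 4.2.1]{SVdB}, the Hilbert--Kunz multiplicity is rational by
\cite{Seibert}, and the \(F\)-signature is rational by
\cite[Proposition 3.3.1]{SVdB}; see also \cite[Theorem 2.1]{Lyle}. Hence:

\begin{IntroCorollary}
For \(X\) and \(p\) as in Theorem \ref{intro-main}, the ring of differential
operators on \(R_X\) is simple, and the Hilbert--Kunz multiplicity and
\(F\)-signature of \(R_X\) are rational numbers.
\end{IntroCorollary}

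The argument of \cite{RSVdB1,RSVdB2} writes the Pl\"ucker ring as a ring of
\(\mathbf{SL}_2\)-invariants and identifies every summand. Ours identifies none of
them. It rests on a criterion that makes sense for any \(\bG/\bP\) and is checked
over the complex numbers. Let \(\varpi\) be the fundamental weight attached to
\(\bP\), let \(\Phi^+_\bP\) be the set of roots of its unipotent radical, and put
\[
\Sigma = \Big\{\sum\nolimits_{\alpha \in \Phi^+_\bP} t_\alpha \alpha :
-\tfrac12 < t_\alpha < \tfrac12\Big\}.
\]
A \emph{window} is the set of integral weights in a translate \(\Sigma + t\varpi\)
with \(t \in \RR\).

\begin{IntroTheorem}\label{intro-criterion}
Suppose that, for each window \(\Pi\) and each \(c \in \CC\), the generalized Verma
modules with highest weight in \(\Pi + c\varpi\) belong to a linear interval of
parabolic category \(\mathsf{O}\). Then \(\bG/\bP\) has FFRT in all sufficiently
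large characteristics.
\end{IntroTheorem}

Linear intervals are defined in \ref{verma-linear}; roughly, their decomposition
numbers are those found for projective space. The proof has two steps. First, the
summands of \(F^e_*\sO_X(j)\) cut out by the Frobenius kernels of \(\bG\) are
homogeneous bundles whose weights lie in a single window: see
\ref{narrow-stable}. Second, the next pushforward of such a bundle depends only on
the module for the Lie algebra of \(\bG\) induced from its dual fibre. Induction
forgets many extensions, and under the hypothesis what remains is a module over an
algebra of finite representation type: see \ref{verma-theorem}.

Several ingredients have precedents. Describing Frobenius pushforwards through
induced modules for Frobenius kernels is the approach of \cite{HKR,Kaneda}, and
separating their summands by central characters goes back to \cite{BMR}. Polytopes
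like \(\Sigma\) appear in the work of \v{S}penko and Van den Bergh \cite{SpVdB} on
noncommutative resolutions. The representation type of blocks of parabolic category
\(\mathsf{O}\) was studied by Boe and Nakano in \cite{BN}. The singular blocks in
the Hermitian symmetric cases were described by Enright and Shelton in
\cite{ES1,ES2}; we rederive the part that we need.

The result has two limitations. The bound on \(p\) comes from spreading out and is
not explicit. Also, the question remains open for the other generalized
Grassmannians, including \(\Gr(3,6)\): see \ref{examples-further}.

\smallskip
\noindent\textbf{Notation. ---}
The field \(\kk\) is algebraically closed of characteristic \(p > 0\). The group
\(\bG\) is simple, simply connected, and split over \(\ZZ\), with maximal torus
\(\bT\), weight lattice \(\mathrm{X}(\bT)\), roots \(\Phi\), Weyl group \(W\), and
Coxeter number \(h\). The maximal parabolic \(\bP\) contains the Borel subgroup of
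the positive roots and has Levi factor \(\bL \supseteq \bT\), with roots
\(\Phi_\bL\) and Weyl group \(W_\bL\). The Lie algebras of \(\bG\) and \(\bP\) are
\(\fg\) and \(\fp\). The half sum of the positive roots splits as
\(\rho = \rho_\bL + \rho_\bP\), where \(\rho_\bP\) is the half sum of
\(\Phi^+_\bP\) and is a multiple of \(\varpi\). The \emph{level} of a weight is its
coefficient on the simple root outside \(\Phi_\bL\). We take \(F \colon X \to X\)
to be the \(\kk\)-linear Frobenius of the \(\FF_p\)-structure. Since \(\sO_X(j)\)
is defined over \(\FF_p\), this gives the same bundles \(F^e_*\sO_X(j)\) as the
absolute Frobenius.

\section{Narrow modules}\label{section-narrow}
In this section, we find a class of homogeneous bundles that contains the line
bundles and is preserved, up to direct sums, by Frobenius pushforward.

\subsection{The fibre of the pushforward}\label{narrow-fibre}
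For a finite-dimensional \(\bP\)-module \(M\), write
\(\sL(M) = \bG \times^\bP M\), so that \(\sO_X(1) = \sL(\kk_{-\varpi})\). Let
\(\bG_1\) be the Frobenius kernel of \(\bG\). The Frobenius of \(X\) is identified
with the quotient map \(\bG/\bP \to \bG/\bG_1\bP\), and \(F_*\sL(M)\) with the
bundle on \(\bG/\bG_1\bP\) associated with
\[
Z(M) = \Ind_\bP^{\bG_1\bP} M.
\]
If \(\bU\) is the opposite unipotent radical, then
\(Z(M) \cong \kk[\bU_1] \otimes M\) as a \(\bT\)-module. Here \(\kk[\bU_1]\) is a
polynomial ring modulo \(p\)-th powers of its variables, with one variable of
weight \(\alpha\) for each \(\alpha \in \Phi^+_\bP\). See
\cite[I.5.19 and II.9]{Jantzen}, and \cite[\S3]{CO} for this description in the
case of a line bundle. Writing \(u(-)\) for restricted enveloping algebras, duality
between induction and coinduction \cite[I.8]{Jantzen} also gives an isomorphism of
\(\bG_1\bP\)-modules
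\[
Z(M^\vee)^\vee \cong u(\fg) \otimes_{u(\fp)} M.
\]

\subsection{Windows}\label{narrow-windows}
The set \(\Sigma\) is bounded, convex, and symmetric about \(0\). It is open
because \(\Phi^+_\bP\) spans \(\mathrm{X}(\bT) \otimes \RR\). Call a
finite-dimensional \(\bP\)-module \emph{narrow} if all its weights lie in one
window. Characters are narrow, and narrowness is preserved by duals and by twisting
with characters. The sets \(\Sigma + t\varpi\) with \(0 \leq t < 1\) lie in a
bounded region, so there are only finitely many windows up to translation by
\(\ZZ\varpi\).

\begin{Proposition}\label{narrow-stable}
Let \(p \geq 2h-2\). If \(M\) is narrow, then the vector bundle \(F_*\sL(M)\) is a
direct sum of bundles \(\sL(M')\) with \(M'\) narrow.
\end{Proposition}

\begin{proof}
The normal subgroup \(\bG_1\) acts trivially on \(\bG/\bG_1\bP\), so \(u(\fg)\)
acts \(\sO_X\)-linearly on \(F_*\sL(M)\). For a restricted dominant weight \(\mu\),
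let \(V(\mu)\) be the simple \(\bG\)-module of highest weight \(\mu\), and let
\(Q(\mu)\) be its projective cover as a \(\bG_1\bT\)-module. The regular module
\(u(\fg)\) is a direct sum of copies of the \(Q(\mu)\). Hence \(F_*\sL(M)\) is a
direct sum of copies of the bundles \(\Hom_{\bG_1}(Q(\mu),F_*\sL(M))\).

Since \(p \geq 2h-2\), the action on \(Q(\mu)\) extends to \(\bG\) by
\cite[II.11.11]{Jantzen}. Each of these bundles is therefore equivariant for
\(\bG/\bG_1 \cong \bG\). It equals \(\sL(M')\), where \(M'\) is the \(\bP\)-module
whose Frobenius twist is the fibre \(\Hom_{\bG_1}(Q(\mu),Z(M))\).

It remains to see that \(M'\) is narrow. By \ref{narrow-fibre}, a weight of
\(Z(M)\) has the form
\[
\lambda + (p-1)\rho_\bP + \sum\nolimits_{\alpha \in \Phi^+_\bP} n_\alpha \alpha
\quad\text{with}\quad |n_\alpha| \leq \tfrac{p-1}{2},
\]
where \(\lambda\) is a weight of \(M\). As \(M\) is narrow, all of these lie in
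\(p(\Sigma + t'\varpi)\) for a single real number \(t'\). If \(\nu\) is a weight of
\(M'\), then \(V(\mu) \otimes \kk_{p\nu}\) is a \(\bG_1\bT\)-composition factor of
\(Z(M)\). Thus \(w\mu + p\nu\) is a weight of \(Z(M)\) for every \(w \in W\). The
average of these weights is \(p\nu\), so convexity gives
\(\nu \in \Sigma + t'\varpi\).
\end{proof}

By induction on \(e\), each \(F^e_*\sO_X(j)\) with \(e \geq 1\) is a direct sum of
bundles \(F_*\sL(M)\) with \(M\) narrow. It therefore suffices to control one
pushforward, but for narrow modules of arbitrary dimension.

\section{Generalized Verma modules}\label{section-verma}
We now factor \(M \mapsto F_*\sL(M^\vee)\) through a functor that is defined over
any base ring. This allows a comparison with characteristic zero, and leads to
Theorem \ref{intro-criterion}.

\subsection{Twisted modules}\label{verma-twisted}
Let \(S\) be a commutative ring and \(c \in S\). A \emph{\(c\)-twisted module} over
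\(S\) is a \(U(\fg_S)\)-module \(K\) with a rational action of \(\bP_S\), subject
to two conditions. The action map \(\fg_S \otimes K \to K\) is
\(\bP_S\)-equivariant. The action of \(x \in \fp_S \subset \fg_S\) is the
derivative of the group action plus the scalar \(c\varpi(x)\). A \(\bP_S\)-module
\(M\) gives the \(c\)-twisted module
\[
K_c(M) = U(\fg_S) \otimes_{U(\fp_S)} (M \otimes S_{c\varpi}),
\]
where \(\bP_S\) acts by conjugation on the first factor and by its given action on
\(M\). The functor \(K_c\) is exact and commutes with base change. Maps of twisted
modules \(K_c(M) \to K\) correspond to maps of \(\bP_S\)-modules \(M \to K\).

For a window \(\Pi\) and \(c \in \FF_p\), call the pair \((\Pi,c)\) \emph{finite}
if there is a finite list of \(c\)-twisted modules over \(\kk\) with the following
property: for every finite-dimensional \(\bP\)-module \(M\) with weights in
\(\Pi\), the module \(K_c(M)\) is a direct sum of members of the list.

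\begin{Lemma}\label{verma-reduction}
Let \(p \geq 2h-2\), and let \(\Pi_1,\ldots,\Pi_m\) represent the windows modulo
\(\ZZ\varpi\). If \((\Pi_i,c)\) is finite for all \(i\) and all \(c \in \FF_p\),
then \(X\) has FFRT.
\end{Lemma}

\begin{proof}
Let \(j\) be an integer with residue \(c\), and let \(K\) be a \(c\)-twisted
module. After twisting the action of \(\bP\) by the character \(j\varpi\), the two
actions of \(\fp\) agree. Then
\[
Y_j(K) = u(\fg) \otimes_{U(\fg)} K
\]
has compatible actions of \(\bG_1\) and \(\bP\) which agree on their intersection,
so it is a \(\bG_1\bP\)-module. The functor \(Y_j\) is additive, and
\ref{narrow-fibre} gives
\[
Y_j(K_c(M)) \cong u(\fg) \otimes_{u(\fp)} (M \otimes \kk_{j\varpi})
\cong Z(M^\vee \otimes \kk_{-j\varpi})^\vee.
\]
Thus \(F_*(\sL(M^\vee)(j))\) is obtained from \(K_c(M)\) by an additive functor.
For \(M\) with weights in some \(\Pi_i\) and \(0 \leq j < p\), these bundles are
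therefore direct sums of finitely many fixed bundles. By the projection formula,
every \(F_*\sL(N)\) with \(N\) narrow is a twist of one of them. The result follows
from \ref{narrow-stable} and the Krull--Schmidt theorem.
\end{proof}

\subsection{Linear intervals}\label{verma-linear}
Over \(\CC\), let \(\catO\) be the parabolic category \(\mathsf{O}\) of
\(\fp \subset \fg\), as in \cite[Chapter 9]{Humphreys}. A \emph{parameter} is an
element \(\xi \in \mathrm{X}(\bT) \otimes \CC\) such that
\(\langle \xi,\alpha^\vee\rangle \in \ZZ_{>0}\) for all positive
\(\alpha \in \Phi_\bL\). Write \(\Delta(\xi)\) for the generalized Verma module of
highest weight \(\xi - \rho\), and \(L(\xi)\) for its simple quotient. Let
\(\preceq\) be the partial order generated by declaring \(\eta \preceq \xi\) when
\([\Delta(\xi):L(\eta)] \neq 0\). The connected components of this order are
finite. The corresponding summands of \(\catO\) are highest weight categories with
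a duality fixing the simple objects.

An \emph{interval} is a finite set of parameters that is convex for \(\preceq\).
Call an interval \(I\) \emph{linear} if it can be partitioned into sequences
\(\xi_0,\ldots,\xi_r\) such that the only nonzero multiplicities
\([\Delta(\xi):L(\eta)]\) with \(\xi \neq \eta\) in \(I\) are
\[
[\Delta(\xi_i):L(\xi_{i+1})] = 1 \quad\text{for } 0 \leq i < r.
\]
No condition is placed on composition factors with parameter outside \(I\).

\begin{Lemma}\label{verma-algebra}
Let \(I\) be a linear interval. There is an object \(\sP\) of \(\catO\), with
weights congruent to elements of \(I\) modulo \(\mathrm{X}(\bT)\), such that the
algebra \(A = \End(\sP)^{\mathrm{op}}\) has the following properties.
\begin{enumerate}
\item The evaluation map \(\sP \otimes_A \Hom(\sP,K) \to K\) is an isomorphism
whenever \(K\) is filtered by modules \(\Delta(\xi)\) with \(\xi \in I\).
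\item There is a ring \(A_\ZZ\), finite free over \(\ZZ\), with
\(A \cong A_\ZZ \otimes \CC\) and with \(A_\ZZ \otimes \kk\) of finite
representation type for every algebraically closed field \(\kk\).
\end{enumerate}
\end{Lemma}

\begin{proof}
Let \(J\) be the set of parameters lying below some element of \(I\). The objects
of \(\catO\) whose composition factors have parameters in \(J\) form a highest
weight category \cite{CPS}. Let \(P(\xi)\) be the projective cover of \(L(\xi)\)
in this category, and put \(\sP = \bigoplus_{\xi \in I} P(\xi)\). By BGG
reciprocity, \(P(\xi)\) has a filtration in which \(\Delta(\eta)\) occurs
\([\Delta(\eta):L(\xi)]\) times for each \(\eta \in J\). If \(\xi \in I\), then
every \(\eta\) that occurs lies in \(I\), by convexity. Along a sequence
\(\xi_0,\ldots,\xi_r\), we therefore have \(P(\xi_0) = \Delta(\xi_0)\) and exact
sequences
\[
0 \to \Delta(\xi_{i-1}) \to P(\xi_i) \to \Delta(\xi_i) \to 0
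\quad\text{for } 1 \leq i \leq r.
\]
So each \(\Delta(\xi)\) with \(\xi \in I\) has a presentation by summands of
\(\sP\). By the horseshoe lemma, each \(K\) as in (i) has a presentation by sums of
such summands. Both sides of the evaluation map are right exact in \(K\), which
proves (i).

For (ii), there are no maps between the projectives of different sequences, so we
may consider a single sequence. Write \(P_i = P(\xi_i)\). The dimension of
\(\Hom(P_i,P_j)\) is \([P_j:L(\xi_i)]\). This is \(2\) if \(i = j > 0\), is \(1\)
if \(i = j = 0\) or \(|i-j| = 1\), and is \(0\) otherwise. Choose nonzero maps
\(u_i \colon P_{i-1} \to P_i\) and \(d_i \colon P_i \to P_{i-1}\). The map \(u_i\)
factors as \(P_{i-1} \twoheadrightarrow \Delta(\xi_{i-1}) \hookrightarrow P_i\).
By projectivity, \(d_i\) induces a generator of the nonzero space
\(\Hom(P_i,\Delta(\xi_{i-1}))\). Hence \(u_id_i \neq 0\), and this element spans
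the radical of \(\End(P_i)\). After rescaling \(d_2,\ldots,d_r\) in turn, we obtain
\[
u_{i+1}u_i = 0, \quad d_id_{i+1} = 0, \quad d_1u_1 = 0, \quad
d_{i+1}u_{i+1} = \epsilon_i u_id_i \quad\text{with } \epsilon_i \in \{0,1\}.
\]
These relations kill all paths of length three. The \(\ZZ\)-algebra that they define
is thus spanned by the vertex idempotents and the elements \(u_i\), \(d_i\), and
\(u_id_i\). These map to a basis of \(\End(\bigoplus P_i)\), which gives the
required integral form.

Over any field this algebra is special biserial. Its indecomposable modules are
therefore projective-injective modules, string modules, or band modules
\cite{WW,BR}. Strings and bands are taken for the monomial algebra obtained by
killing both sides of each relation with \(\epsilon_i = 1\). In that algebra
\(d_iu_i = 0\) for every \(i\). A string gives a walk on \(\{0,\ldots,r\}\), and
this walk cannot contain consecutive vertices \(i-1,i,i-1\). Indeed, the two
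letters involved would be mutually inverse, or would form \(d_iu_i\) or its
inverse. So strings have length at most \(2r\), and there are no bands.
\end{proof}

\subsection{The algebra of a window}\label{verma-window}
To treat all modules with weights in a window \(\Pi\) at once, take the modified
form of the distribution algebra \(\Dist(\bP_\ZZ)\), in which the distributions on
\(\bT\) are replaced by weight idempotents \(1_\lambda\). Let \(\Lambda\) be its
quotient by the ideal generated by the \(1_\lambda\) with \(\lambda \notin \Pi\).
By the Poincar\'e--Birkhoff--Witt theorem, \(\Lambda\) is spanned by ordered
products \(\prod_\alpha e_\alpha^{(n_\alpha)} 1_\lambda\) of divided powers of root
vectors. Such a product vanishes unless all its intermediate weights lie in
\(\Pi\). Hence \(\Lambda\) is a unital ring that is finitely generated as a
\(\ZZ\)-module.

Over a field, finite-dimensional \(\Lambda\)-modules are the same as
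finite-dimensional \(\bP\)-modules with weights in \(\Pi\): see
\cite[II.1.20]{Jantzen}. In particular, \(\Lambda \otimes \QQ\) is a
\(\bP_\QQ\)-module with a commuting right action of \(\Lambda\). This structure is
defined over \(\ZZ[1/N]\) for some integer \(N\). For \(p \nmid N\) and a
\(\bP\)-module \(M\) over \(\kk\) with weights in \(\Pi\), right exactness gives
\[
K_c(M) \cong K_c(\Lambda \otimes \kk) \otimes_\Lambda M.
\]

For \(c \in \CC\), let \(\Pi(c)\) be the set of parameters contained in
\(\Pi + c\varpi + \rho\). The precise form of Theorem \ref{intro-criterion} is:

\begin{Theorem}\label{verma-theorem}
Suppose that \(\Pi(c)\) is contained in a linear interval for every window \(\Pi\)
and every \(c \in \CC\). Then \(X\) has FFRT for all sufficiently large \(p\).
\end{Theorem}

\begin{proof}
Fix a window \(\Pi\). By \ref{verma-reduction}, it suffices to show that, for large
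\(p\), the pair \((\Pi,\bar{c})\) is finite for every \(\bar{c} \in \FF_p\).

\textbf{Step 1.}
Fix \(c \in \CC\) and choose a linear interval \(I \supseteq \Pi(c)\). Comparable
parameters differ by elements of the root lattice, so we may assume that
\(I \subset c\varpi + \mathrm{X}(\bT)\). Let \(\sP\) and \(A\) be as in
\ref{verma-algebra}. The action of \(\fp\) on \(\sP\), twisted by \(-c\varpi\), is
locally finite with integral weights. It integrates to \(\bP\), and makes \(\sP\) a
\(c\)-twisted module.

A composition series of the \(\bP\)-module \(\Lambda \otimes \CC\) shows that
\(K = K_c(\Lambda \otimes \CC)\) is filtered by modules \(\Delta(\xi)\) with
\(\xi \in \Pi(c)\). Put \(B = \Hom(\sP,K)\), a finite-dimensional
\((A,\Lambda)\)-bimodule. By \ref{verma-algebra}(i), there is an isomorphism
\[
\sP \otimes_A B \cong K_c(\Lambda \otimes \CC)
\]
of \(c\)-twisted modules that respects the right actions of \(\Lambda\).

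\textbf{Step 2.}
We spread this isomorphism out. Since \(U(\fg)\) is Noetherian, \(\sP\) is the
cokernel of a map \(K_c(N_1) \to K_c(N_0)\) with \(N_0\) and \(N_1\)
finite-dimensional. A map out of \(K_c(N_i)\) is a \(\bP\)-equivariant map out of
\(N_i\). So \(\sP\) with its action of \(A\), the bimodule \(B\), and the
isomorphism of Step 1 with its inverse are all specified by finitely many complex
numbers subject to finitely many identities. They are therefore defined over a
finitely generated subring \(S_c \subset \CC\) containing \(c\) and \(1/N\), with
\(A_\ZZ \otimes S_c\) as the model of \(A\).

Let \(S_c \to \kk\) be a homomorphism that sends \(c\) to \(\bar{c} \in \FF_p\).
Base change and \ref{verma-window} give, for every finite-dimensional \(M\) with
weights in \(\Pi\),
\[
K_{\bar{c}}(M) \cong \sP_\kk \otimes_{A_\kk} (B_\kk \otimes_\Lambda M).
\]
By \ref{verma-algebra}(ii), the algebra \(A_\kk\) has finitely many indecomposable
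modules \(E\). The right side is a direct sum of the modules
\(\sP_\kk \otimes_{A_\kk} E\), so \((\Pi,\bar{c})\) is finite.

\textbf{Step 3.}
It remains to see that every \(\bar{c}\) arises in this way once \(p\) is large.
The map \(\Spec S_c \to \Spec \ZZ[z]\) given by \(z \mapsto c\) has constructible
image, and the image contains the point of \(\Spec \QQ[z]\) determined by \(c\).
For transcendental \(c\), the image contains all but finitely many points of
\(\Spec \QQ[z]\). Finitely many algebraic values of \(c\) account for the remaining
points. The complement of the union of these images is constructible and misses
\(\Spec \QQ[z]\), so it lies over finitely many primes. For any other prime \(p\)
and any \(\bar{c} \in \FF_p\), some \(\Spec S_c\) has a closed point over
\((p,z-\bar{c})\). This gives a homomorphism \(S_c \to \kk\) as required.
\end{proof}

\section{Blocks}\label{section-blocks}
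We give two tools for checking the hypothesis of \ref{verma-theorem}; everything in
this section is over \(\CC\). The first, \ref{blocks-strings}, handles parameters
that are singular or not integral. The second, \ref{blocks-regular}, handles regular
integral parameters. Their blocks are usually not linear, but a window meets only
one end of such a block.

\subsection{The sum formula}\label{blocks-sum}
Let \(\xi\) be a weight that is integral on the coroots of \(\bL\). Put
\[
\theta(\xi) = \sum\nolimits_{w \in W_\bL} (-1)^{\ell(w)} \ch \mathsf{M}(w\xi)
\quad\text{and}\quad
J(\xi) =
\sum_{\alpha \in \Phi^+_\bP,\ \langle \xi,\alpha^\vee\rangle \in \ZZ_{>0}}
\theta(s_\alpha\xi),
\]
where \(\mathsf{M}(\xi)\) is the Verma module of highest weight \(\xi - \rho\).
Both expressions are alternating under \(W_\bL\). In particular,
\(\theta(\xi) = 0\) if \(\xi\) is orthogonal to a root of \(\bL\). If \(\xi\) is a
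parameter, then \(\theta(\xi) = \ch \Delta(\xi)\). Jantzen's sum formula
\cite{Jantzen77} states that \(\Delta(\xi)\) has a finite descending filtration by
submodules \(\Delta(\xi)^i\), with \(\Delta(\xi)^1\) the maximal proper submodule,
such that
\[
\sum\nolimits_{i > 0} \ch \Delta(\xi)^i = J(\xi).
\]

Let \(\Xi\) be the set of \(W_\bL\)-conjugates of those parameters that are not
both regular and integral.

\begin{Lemma}\label{blocks-strings}
Suppose that to each \(\xi \in \Xi\) is assigned a subset
\(\Psi_\xi \subseteq \Phi\) such that:
\begin{enumerate}
\item either \(\Psi_\xi\) is empty, or it is a root system of type \(\mathrm{A}_r\)
for which \(\xi\) is regular and integral and \(\Psi_\xi \cap \Phi_\bL\) has type
\(\mathrm{A}_{r-1}\);
\item if \(w \in W_\bL\) or \(w \in W(\Psi_\xi)\), then \(w\xi \in \Xi\) and
\(\Psi_{w\xi} = w\Psi_\xi\); and
\item the terms of \(J(\xi)\) with \(\alpha \notin \Psi_\xi\) add up to zero.
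\end{enumerate}
Then the connected component of every parameter in \(\Xi\) is a linear interval.
\end{Lemma}

\begin{proof}
By (ii), the sets \(W_\bL W(\Psi_\xi)\xi\) partition \(\Xi\). We show that the
parameters in each of them form a sequence \(\xi_0,\ldots,\xi_r\) in which
\(\Delta(\xi_r)\) is simple and every other \(\Delta(\xi_i)\) has exactly the
composition factors \(L(\xi_i)\) and \(L(\xi_{i+1})\). This suffices, because a
parameter comparable to one in \(\Xi\) again lies in \(\Xi\).

If \(\Psi_\xi\) is empty, then \(J(\xi) = 0\) and the claim holds with \(r = 0\).
Otherwise, choose standard coordinates on \(\Psi_\xi\) in which
\(\Psi_\xi \cap \Phi^+_\bP = \{e_0 - e_1,\ldots,e_0-e_r\}\), and let
\(x_0 > \cdots > x_r\) be the coordinates of \(\xi\) in decreasing order. Let
\(\eta_i \in W(\Psi_\xi)\xi\) have \(x_i\) in position \(0\) and the other
coordinates in decreasing order. The levels of \(\eta_0,\ldots,\eta_r\) strictly
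decrease. For \(j > i\), exchanging \(x_i\) and \(x_j\) in \(\eta_i\) gives
\(\eta_j\) up to an element of \(W_\bL\) of sign \((-1)^{j-i-1}\). By (iii),
\[
J(\eta_i) = \sum\nolimits_{j > i} (-1)^{j-i-1}\theta(\eta_j).
\]

Let \(\xi_i\) be the parameter conjugate to \(\eta_i\) under \(W_\bL\), and write
\(\theta(\eta_i) = \delta_i \ch\Delta(\xi_i)\) with \(\delta_i = \pm 1\). Then
\(J(\xi_i) = \delta_i J(\eta_i)\) is the character of a module. Its part of highest
level is that of \(\delta_i\delta_{i+1}\ch\Delta(\xi_{i+1})\), so all the
\(\delta_i\) are equal. Now argue by descending induction on \(i\), starting from
\(J(\xi_r) = 0\). If
\[
\ch L(\xi_{i+1}) = \sum\nolimits_{j > i} (-1)^{j-i-1} \ch\Delta(\xi_j),
\]
then \(J(\xi_i) = \ch L(\xi_{i+1})\). The sum formula forces
\(\Delta(\xi_i)^1 \cong L(\xi_{i+1})\), and this gives the corresponding formula
for \(\ch L(\xi_i)\).
\end{proof}

\subsection{Regular integral parameters}\label{blocks-labels}
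Write a regular integral parameter as \(\xi = w\eta\), with \(w \in W\) and
\(\eta\) dominant, and call \(w^{-1}\varpi\) its \emph{label}. For fixed \(\eta\),
labels give a bijection from the parameters in \(W\eta\) to the orbit \(W\varpi\).
If \([\Delta(w\eta):L(w'\eta)] \neq 0\), then \(w \leq w'\) in the Bruhat order,
so \(w^{-1}\varpi - w'^{-1}\varpi\) is a sum of positive roots.

Call an element of \(W\varpi\) \emph{positive} if all its coefficients on the simple
roots are strictly positive, and \emph{negative} if they are all strictly negative.
By the previous remark, the parameters in \(W\eta\) with positive label form an
interval, and so do those with negative label.

\begin{Lemma}\label{blocks-one-end}
For any window \(\Pi\) and any \(c \in \CC\), the regular integral parameters in
\(\Pi(c)\) either all have positive label or all have negative label.
\end{Lemma}

\begin{proof}
There are no integral parameters in \(\Pi(c)\) unless \(c \in \ZZ\). In that case,
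since \(\rho_\bP\) is a multiple of \(\varpi\), there is a real number \(s\) with
\(\Pi(c) \subset \rho_\bL + \Sigma + s\varpi\). Let \(\xi = w\eta \in \Pi(c)\) be
regular, and let \(\gamma\) be a fundamental coweight. Some root in \(\Phi^+_\bP\)
pairs nontrivially with \(w\gamma\), so the definition of \(\Sigma\) gives the strict
inequality in
\[
\langle \xi - s\varpi, w\gamma\rangle
< \frac12 \sum\nolimits_{\alpha > 0} |\langle \alpha, w\gamma\rangle|
= \langle \rho,\gamma\rangle
\leq \langle \eta,\gamma\rangle
= \langle \xi, w\gamma\rangle.
\]
The second inequality holds because \(\eta - \rho\) is dominant. Hence
\(s\langle w^{-1}\varpi,\gamma\rangle > 0\) for every \(\gamma\). So all
coefficients of the label have the sign of \(s\), which does not depend on \(\xi\).
\end{proof}

\begin{Proposition}\label{blocks-regular}
Suppose that the positive elements of \(W\varpi\) are
\[
\varpi,\quad \varpi - \beta_1,\quad \ldots,\quad \varpi - \beta_1 - \cdots - \beta_r,
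\]
where the simple roots \(\beta_1,\ldots,\beta_r\) form, in this order, a Dynkin
subdiagram of type \(\mathrm{A}_r\). Then the regular integral parameters in any
\(\Pi(c)\) are contained in a linear interval.
\end{Proposition}

\begin{proof}
The longest element of \(W\) exchanges the positive and negative elements of
\(W\varpi\). So the negative elements also form a chain whose successive differences
run along a subdiagram of type \(\mathrm{A}_r\). By \ref{blocks-labels} and
\ref{blocks-one-end}, it suffices to fix \(\eta\) and to show that each of the two
chains labels a linear interval.

Let \(\mu = w^{-1}\varpi\) precede \(\nu = w'^{-1}\varpi\) in one of the chains. Let
\(\beta\) be the last simple root subtracted on the way from \(\mu\) to \(\nu\).
Since \(\nu\) and \(\nu + \beta\) have the same length,
\(\langle \nu,\beta^\vee\rangle = -1\). If \(\mu = \nu + \beta\), then
\(w' = ws_\beta\), and
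\[
[\Delta(w\eta):L(w'\eta)] \leq [\mathsf{M}(w\eta):L(ws_\beta\eta)] = 1.
\]

Otherwise \(\langle \mu,\beta^\vee\rangle = -1 + 2 - 1 = 0\). Then \(w\beta\) is a
root of \(\bL\), while \(w'\beta\) is a negative root. Let \(\eta'\) be a dominant
integral weight orthogonal to \(\beta\) and to no other simple root, and consider
translation from \(\eta\) to \(\eta'\). This exact functor sends
\(\mathsf{M}(v\eta)\) to \(\mathsf{M}(v\eta')\) for every \(v \in W\), and it is
nonzero on \(L(v\eta)\) precisely when \(v\beta\) is negative: see
\cite[\S\S7.6 and 7.9]{Humphreys}. It kills \(\Delta(w\eta)\), because
\(\theta(w\eta') = 0\), but does not kill \(L(w'\eta)\). Therefore
\([\Delta(w\eta):L(w'\eta)] = 0\).
\end{proof}

\section{Severi and Mukai varieties}\label{section-examples}
We now prove Theorem \ref{intro-main}. By \ref{verma-theorem}, it is enough to check
the hypotheses of \ref{blocks-regular} and \ref{blocks-strings} for each of the four
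varieties.

\subsection{Positive weights}\label{examples-regular}
Every element of \(W\varpi\) is reached from \(\varpi\) by simple reflections that
each lower one coefficient. A path ending at a positive element passes only through
positive elements. So the positive elements are found by descending from \(\varpi\)
for as long as all coefficients stay positive:
\[
\begin{array}{c|c|c|c}
X & \text{coefficients of } \varpi & \beta_1,\ldots,\beta_r
& \text{steps leaving the chain} \\ \hline
\mathrm{E}_6/\bP_1 & \frac13(4,3,5,6,4,2) & \alpha_1,\alpha_3,\alpha_4,\alpha_5
& \alpha_2,\ \alpha_6 \\[2pt]
\mathrm{D}_5/\bP_5 & \frac14(2,4,6,3,5) & \alpha_5,\alpha_3
& \alpha_2,\ \alpha_4 \\[2pt]
\mathrm{C}_3/\bP_3 & \frac12(2,4,3) & \alpha_3 & 2\alpha_2 \\[2pt]
\mathrm{G}_2/\bP_2 & (3,2) & \alpha_2 & 3\alpha_1
\end{array}
\]
The last column lists what is subtracted by the other descending reflections
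available at members of the chain. Each of them produces a coefficient \(\leq 0\).
Thus \ref{blocks-regular} applies in all four cases. It remains to assign the root
systems \(\Psi_\xi\) of \ref{blocks-strings}.

\subsection{Cayley plane and spinor tenfold}\label{examples-minuscule}
Here \(\Phi\) is simply laced and every root in \(\Phi^+_\bP\) has level \(1\).
So two distinct roots in \(\Phi^+_\bP\) are either orthogonal, or pair to \(1\) and
differ by a root of \(\bL\). We use the following fact: the roots of
\(\Phi^+_\bP\) orthogonal to a given \(\beta \in \Phi^+_\bP\) are pairwise
non-orthogonal. For \(\mathrm{D}_5\), the set \(\Phi^+_\bP\) consists of the
\(e_i + e_j\), and those orthogonal to \(e_1 + e_2\) are \(e_3 + e_4\),
\(e_3 + e_5\), and \(e_4 + e_5\). For \(\mathrm{E}_6\), the set \(\Phi^+_\bP\)
restricts to the sixteen half-spin weights of \(\mathrm{D}_5\), and two roots are
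orthogonal when they differ in four signs. Five roots differ from \(\beta\) in four
signs, and any two of these differ in two signs.

It follows that these roots generate a root system \(\Psi(\beta)\) of type
\(\mathrm{A}_r\) meeting \(\Phi_\bL\) in type \(\mathrm{A}_{r-1}\), with \(r = 3\)
for \(\mathrm{D}_5\) and \(r = 5\) for \(\mathrm{E}_6\).

Let \(\xi \in \Xi\). If \(\xi\) is not integral, then no
\(\langle \xi,\alpha^\vee\rangle\) with \(\alpha \in \Phi^+_\bP\) is an integer. So
\(J(\xi) = 0\), and we take \(\Psi_\xi = \varnothing\). Otherwise \(\xi\) is integral
and orthogonal to some root. This cannot be a root of \(\bL\), so we may take it to
be \(\beta \in \Phi^+_\bP\). If \(\alpha \in \Phi^+_\bP\) is neither equal nor
orthogonal to \(\beta\), then \(s_\alpha\xi\) is orthogonal to
\(s_\alpha\beta = \beta - \alpha \in \Phi_\bL\), whence \(\theta(s_\alpha\xi) = 0\).
Thus only roots orthogonal to \(\beta\) contribute to \(J(\xi)\).

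Suppose that \(\xi\) is orthogonal to a second root \(\beta' \in \Phi^+_\bP\). Then
\(\beta'\) is orthogonal to \(\beta\), since otherwise \(\xi\) would be orthogonal to
\(\beta - \beta' \in \Phi_\bL\). By the fact above, no root of \(\Phi^+_\bP\) is
orthogonal to both. So \(J(\xi) = 0\), and we take \(\Psi_\xi = \varnothing\).

If \(\pm\beta\) are the only roots orthogonal to \(\xi\), take
\(\Psi_\xi = \Psi(\beta)\). Conditions (i) and (iii) of \ref{blocks-strings} have
just been checked. The Weyl group of \(\Psi(\beta)\) fixes \(\beta\), so every weight
in the orbit of \(\xi\) under this group is again orthogonal to exactly
\(\pm\beta\). The assignment is also \(W_\bL\)-equivariant, which gives (ii). \qed

\subsection{Lagrangian Grassmannian}\label{examples-lagrangian}
Here \(\Phi^+_\bP\) consists of the roots \(e_i + e_j\) and \(2e_i\) of
\(\mathrm{C}_3\), and \(W_\bL\) permutes the coordinates. An element of \(\Xi\) is a
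triple \(\xi = (a_1,a_2,a_3)\) of distinct numbers with integral differences. Its
pairings with the coroots of \(e_i + e_j\) and \(2e_i\) are \(a_i + a_j\) and
\(a_i\). Up to permutation, there are four cases.

If \(2a_1 \notin \ZZ\), then \(J(\xi) = 0\). Take \(\Psi_\xi = \varnothing\).

If \(a_1 \in \frac12 + \ZZ\) and no \(a_i + a_j\) vanishes, then the integral roots
are the short ones. They form a system of type \(\mathrm{A}_3\) containing
\(\Phi_\bL\), and \(\xi\) is regular. Take this system as \(\Psi_\xi\).

If \(\xi = (x,-x,y)\), then \(e_1 + e_2\) is orthogonal to \(\xi\). Reflection in
any of \(2e_1\), \(2e_2\), \(e_1 + e_3\), and \(e_2 + e_3\) produces two equal
coordinates. So only \(2e_3\) can contribute to \(J(\xi)\). Take
\(\Psi_\xi = \{\pm 2e_3\}\) if \(y\) is a nonzero integer, and
\(\Psi_\xi = \varnothing\) otherwise.

Finally, let \(\xi = (x,y,0)\) with \(x + y \neq 0\). The coroots of \(2e_1\) and
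\(e_1 + e_3\) both pair with \(\xi\) to give \(x\), and the corresponding terms
\(\theta(-x,y,0)\) and \(\theta(0,y,-x)\) cancel. The same holds for \(2e_2\) and
\(e_2 + e_3\). Take \(\Psi_\xi = \{\pm(e_1 + e_2)\}\).

In each case \(W(\Psi_\xi)\) sends \(\xi\) to weights of the same form with the same
assigned system, so \ref{blocks-strings} applies. \qed

\subsection{The \texorpdfstring{\(\mathrm{G}_2\)}{G2}-Grassmannian}\label{examples-G2}
Here \(\Phi_\bL = \{\pm\alpha_1\}\). For \(\xi \in \Xi\), let \(\Phi_\xi\) be the
system of roots \(\alpha\) with \(\langle \xi,\alpha^\vee\rangle \in \ZZ\); it
contains \(\alpha_1\). If \(\xi\) is regular, then it is not integral, so
\(\Phi_\xi\) has type \(\mathrm{A}_1\), \(\mathrm{A}_1 \times \mathrm{A}_1\), or
\(\mathrm{A}_2\). Take \(\Psi_\xi\) to be, respectively, empty, the factor not
containing \(\alpha_1\), or all of \(\Phi_\xi\).

If \(\xi\) is orthogonal to a root \(\beta\), take \(\Psi_\xi = \varnothing\). We
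must show that \(J(\xi) = 0\). The terms of \(J(\xi)\) are the \(\theta(s\xi)\),
where \(s\) runs over the reflections in \(W(\Phi_\xi)\) that lower the level of
\(\xi\). In rank two a product of three reflections is a reflection, so
\(s \mapsto s' = s_{\alpha_1}ss_\beta\) is an involution on the reflections in
\(W(\Phi_\xi)\). We have \(s'\xi = s_{\alpha_1}s\xi\). Hence \(s'\xi\) and \(s\xi\)
have the same level, and \(\theta(s'\xi) = -\theta(s\xi)\). Thus the terms of
\(J(\xi)\) cancel, and \ref{blocks-strings} applies. This completes the proof of
Theorem \ref{intro-main}. \qed

\subsection{Other Grassmannians}\label{examples-further}
The argument of \ref{examples-minuscule} applies unchanged to \(\Gr(2,n)\) for
\(n \geq 4\), with \(r = n-3\). The positive elements of \(W\varpi\) are then the
weights \(e_1 + e_j\) with \(2 \leq j < \frac{n}{2} + 1\), which satisfy the
hypothesis of \ref{blocks-regular}. This recovers the finiteness statement of
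\cite{RSVdB2} for large \(p\), though without their explicit bound or their list of
summands.

For \(\Gr(3,6)\), the equivalences of \cite{ES1} identify some singular blocks with
the principal block for \(\Gr(2,4)\), which is not linear, so \ref{blocks-strings}
is unavailable. We do not know whether \(\Gr(3,6)\) has FFRT. Deciding this by the
present method would require finer information on which narrow modules actually
occur in the iterated pushforwards.

\end{document}
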